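\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\mathcal K_o}}
\def\I{{\mathcal I}}
\def\eps{{\varepsilon}}
\def\dd{\,\mathrm d}

\begin{document}
\title{Large Voronoi cells of Gaussian zeros are not round:\\ limit shapes and extreme values beyond the Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kendall's conjecture, which is a theorem for Poisson mosaics, says that cells of large area are nearly circular. We show that its analogue is false for the Voronoi mosaic of the zeros of the Gaussian entire function, although this mosaic is stationary and isotropic. With overwhelming probability, every disc in a large cell misses more than $3.3\%$ of its area. For this process and for the Ginibre process we characterize the logarithmic tail and the limit shapes of the typical cell, for every size functional, by a variational problem. Under a geometric condition, which holds for the area, the nuclei of the largest cells converge to a Poisson process. For the Ginibre process we also obtain a Gumbel limit for the maximal cell area.
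\end{abstract}

\section{Introduction}

Two basic questions about a random mosaic are what its large cells look like and how they are scattered in space. The first is Kendall's problem. In the Poisson--Voronoi mosaic, cells of large volume are close to balls \cite{HRS}, and Hug and Schneider \cite{HS} identified the limit shapes for general size functionals. The second question belongs to extreme value theory. After the work of Calka and Chenavier \cite{CC,Ch}, Otto \cite{Ot} used the answer to the first question to show that large Poisson--Voronoi cells appear at approximately Poisson distributed locations. These results depend on the independence of the generating process, and on the fact that its hole probabilities are a function of volume.

We treat both questions for the two classical repulsive point processes in the plane: the zeros of the Gaussian entire function and the Ginibre process. For them the probability of a hole depends on its shape, and this changes the answer to Kendall's problem. Let $Z$ be the typical Voronoi cell of the Gaussian zeros, $\lambda_2(Z)$ its area and $\rho(Z)$ the radius of the largest disc it contains. Theorem \ref{thm:notround} shows that, for some $c>0$ and all large $v$,
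\begin{align*}
\P\big(\pi\rho(Z)^2\ge 0.967\,\lambda_2(Z)\ \big|\ \lambda_2(Z)>v\big)\le e^{-cv^2}.
\end{align*}
The reason is that a suitable ellipse is exponentially more likely than a disc of the same area. Poisson limits for the largest cells nevertheless hold in both models, and for the Ginibre process they yield a Gumbel law (Theorems \ref{thm:gef} and \ref{thm:gin}). The proofs do not need the limit shapes in explicit form, and we do not determine them explicitly. A Gumbel law with linear normalization for the Gaussian zeros also remains open.

To our knowledge, the published solutions of Kendall's problem for Voronoi mosaics all concern Poisson nuclei. The Ginibre--Voronoi mosaic was studied by Goldman \cite{Go}. The largest nearest neighbour distance among Ginibre eigenvalues, which involves only circular holes, is treated in \cite{LO,Mo}. Ginibre holes of general shape are the subject of \cite{AR}. For Gaussian zeros, hole probabilities were found by Sodin and Tsirelson \cite{ST}, Nishry \cite{Ni}, Ghosh and Nishry \cite{GN}, and Nishry and Wennman \cite{NW}; see also \cite{ZZ}. The description of general holes through an obstacle problem, and the existence of non-circular ``disk-like'' holes, are due to \cite{NW}. Our counterexample comes from the observation that the hole required by a mildly eccentric elliptical cell is disk-like. Since we need hole estimates with a prescribed nucleus and for pairs of holes, we prove them here.

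Section 2 fixes notation and lists the results that we quote. Section 3 contains a shape theorem and a Poisson limit theorem for stationary processes with a hole rate. They are applied to the Gaussian zeros in Section 4 and to the Ginibre process in Section 5.

\section{Preliminaries}
\subsection{Cells, flowers and size functionals}

We identify $\mathbb R^2$ with $\C$. Let $B_r(z)$ be the open disc with centre $z$ and radius $r$, and $B_r:=B_r(0)$. Integrals without a specified measure refer to Lebesgue measure $\lambda_2$. The letters $c,C$ denote positive constants that may change. For a bounded open set $D$, the \emph{torsion function} $t_D\in H^1_0(D)$ solves $-\Delta t_D=1$ in $D$ and is extended by zero.

Let $\K$ be the space of compact convex sets containing $0$, with the Hausdorff metric. For $K\in\K$ let $h_K(z):=\max_{p\in K}\langle p,z\rangle$ and $r_o(K):=\max_{p\in K}|p|$. The inradius $\rho(K)$ is the radius of a largest disc in $K$, with any centre. The \emph{flower} of $K$ is the open set
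\[
F(K):=\bigcup_{p\in K}B_{|p|}(p)=\{z:\ |z|^2<2h_K(z)\}.
\]
The second description shows that $\operatorname{int}(2K)\setminus\{0\}\subset F(K)$, and that
\begin{align}\label{open}
D\Subset F(K)\quad\Longrightarrow\quad D\subset z+F(K')\ \text{ for all $(z,K')$ close to $(0,K)$}.
\end{align}

Throughout, $\eta$ is a stationary simple point process in $\C$ with intensity $1/\pi$ such that $\eta(B_1)$ has finite moments of all orders. For $x\in\eta$ let $C_x$ be the Voronoi cell of $x$, translated by $-x$. Then $K\subset C_x$ if and only if $\eta(x+F(K))=0$. The \emph{typical cell} $Z$ has distribution
\[
\P(Z\in\cdot)=\E\sum_{x\in\eta\cap B_1}\mathbf 1\{C_x\in\cdot\}.
\]
Put $Q_q:=q+[0,1)^2$ for $q\in\Z^2$. H\"older's inequality gives, for every event $A$ and $p>1$,
\begin{align}\label{holder}
\E\big[(\eta(B_3)+\eta(Q_0)\eta(Q_q))\mathbf 1_A\big]\le C_p\,\P(A)^{1/p}.
\end{align}

In the terminology of \cite{HS}, a \emph{size functional} is a continuous, increasing map $\Sigma:\K\to[0,\infty)$ that is homogeneous of some degree $k>0$ and not identically zero. We write $\sigma:=\Sigma^{1/k}$ and $G(s):=\P(\sigma(Z)>s)$.

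\subsection{Gaussian zeros and the Ginibre process}

The \emph{Gaussian entire function} is $f(z)=\sum_{j\ge0}\xi_jz^j/\sqrt{j!}$, with independent standard complex Gaussian $\xi_j$. The functions $z^j/\sqrt{j!}$ are orthonormal for the Fock norm $\|g\|^2=\pi^{-1}\int|g|^2e^{-|z|^2}$. For each $y\in\C$, the function $f_y(z):=f(y+z)e^{-z\bar y-|y|^2/2}$ has the same law as $f$. The zero process of $f$ is isotropic, satisfies our standing assumptions and has a bounded pair correlation function; see \cite{HKPV}. Covering $B_r$ by unit discs gives
\begin{align}\label{growth}
\P\Big(\sup_{z\in B_r}|f(z)|e^{-|z|^2/2}>t\Big)\le C(1+r)^2e^{-ct^2}.
\end{align}

The \emph{Ginibre process} is the determinantal process with kernel $\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$. We use the following facts about it.
\begin{enumerate}
\item[(G1)] For real $\varphi\in C_c^\infty(\C)$,
\[\log\E\exp\sum_{x\in\eta}\varphi(x)\le\frac1\pi\int\varphi+\frac1{8\pi}\int|\nabla\varphi|^2.\]
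Berman \cite[Theorem 1.1]{Be} proves this bound for centred linear statistics of the $N$-point spherical ensemble, with an additional factor $N/(N+1)$ in the last term. After stereographic projection and dilation by $\sqrt N$, that ensemble converges to the Ginibre process. Conformal invariance of the Dirichlet integral and Fatou's lemma give the version above.
\item[(G2)] The reduced Palm version of $\eta$ can be coupled to be a subset of $\eta$ \cite{Go}.
\item[(G3)] If $D$ is bounded and open with smooth boundary, then $s^{-4}\log\P(\eta(sD)=0)\to-\frac2\pi\int t_D$. In \cite{AR} the limit is written as $-\frac12\int|z|^2\dd\nu$, where $\nu$ is the balayage of $\pi^{-1}\lambda_2|_D$ minus $\pi^{-1}\lambda_2|_D$. The two expressions agree because $\nu=\Delta t_D/\pi$.
\item[(G4)] Given $\eta$ outside $B_r$, the number of points in $B_r$ is determined, and their joint density is proportional to
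\[\prod_{i<j}|z_i-z_j|^2\prod_i\Big(e^{-|z_i|^2}\prod_{y\in\eta\setminus B_r}|1-z_i/y|^2\Big).\]
The last product is a limit over centred discs \cite[Corollary 1.6]{BQ}.
\item[(G5)] The process is negatively associated \cite{Ly}.
\end{enumerate}

\section{General results on limit shapes and Poisson approximation}

\begin{definition}\label{def}
Let $J$ be a finite, nonnegative, increasing, translation invariant and $4$-homogeneous functional on bounded open sets, with $J(B_1)>0$. We call $J$ a \emph{hole rate} for $\eta$ if, for all bounded open $D,D_1,D_2$:
\begin{enumerate}
\item[(i)] $J(D)=\sup_{D'\Subset D}J(D')=\lim_{\eps\downarrow0}J(D\cup B_\eps)$;
\item[(ii)] $\limsup_{s\to\infty}s^{-4}\log\P(\eta(sD)=0)\le-J(D)$;
\item[(iii)] $\liminf_{s\to\infty}s^{-4}\log\P(Z\supset sK)\ge-J(D)$ whenever $\overline{F(K)}\cup\{0\}\subset D$;
\item[(iv)] $\displaystyle\lim_{Y\to\infty}\limsup_{s\to\infty}\sup_{|y|\ge Ys}s^{-4}\log\P\big(\eta(sD_1)=\eta(y+sD_2)=0\big)\le-J(D_1)-J(D_2)$.
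\end{enumerate}
\end{definition}

Given a hole rate and a size functional, put
\begin{align}\label{tau}
\tau:=\inf\{J(F(K)):\ K\in\K,\ \Sigma(K)\ge1\}.
\end{align}
The minimizers are called \emph{extremal bodies}, and $\mathcal E$ denotes the set of them.

\begin{theorem}\label{thm:shape}
Let $\eta$ have a hole rate and let $\Sigma$ be a size functional. Then $0<\tau<\infty$, the set $\mathcal E$ is nonempty and compact, $\Sigma=1$ on $\mathcal E$, and
\[\lim_{v\to\infty}v^{-4/k}\log\P(\Sigma(Z)>v)=-\tau.\]
For each $\eps>0$ there is $c>0$ such that, for all large $v$,
\[\P\big(\operatorname{dist}(v^{-1/k}Z,\mathcal E)\ge\eps\ \big|\ \Sigma(Z)>v\big)\le\exp(-cv^{4/k}).\]
\end{theorem}

The Poisson limit needs two further conditions on $\eta$ and one on $\Sigma$.
\begin{enumerate}
\item[(S)] If $D_1,D_2$ are translates of flowers of sets with interior points, and $J(D_1)=J(D_2)=J(D_1\cup D_2)$, then $\overline{D_1}=\overline{D_2}$.
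\item[(M)] Let $s_n\asymp(\log n)^{1/4}$, and let $X_q$ be the indicator that some $x\in\eta\cap Q_q$ has $\sigma(C_x)>s_n$. Then $\operatorname{Cov}(X_0,\mathbf 1_A)=o(1/n)$, uniformly over events $A$ determined by the $X_q$ with $\log^3n<|q|\le n$.
\item[(C)] Every extremal body has interior points, and none is a triangle with a vertex at $0$.
\end{enumerate}

\begin{theorem}\label{thm:poisson}
Let $\eta$ have a hole rate, and assume {\rm(S)}, {\rm(M)} and {\rm(C)}. If $n\P(\Sigma(Z)>v_n)\to a\in(0,\infty)$, then
\[\sum_{x\in\eta}\mathbf 1\{\Sigma(C_x)>v_n\}\,\delta_{x/\sqrt n}\]
converges in distribution to a stationary Poisson process with intensity $a/\pi$.
\end{theorem}

\begin{example}\label{ex:C}
The area and the inradius satisfy (C) for every hole rate. Both vanish on sets without interior points. A triangle $K$ with a vertex at $0$ has area at most $r^2/2$, where $r:=r_o(K)$, and its flower contains a disc of radius $r$. So $K':=\overline{B_{r/2}}$ has $J(F(K'))\le J(F(K))$. But $K'$ has strictly larger area than $K$, and hence also strictly larger inradius. Thus $K$ is not extremal.
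\end{example}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By (i) and \eqref{open}, the map $K\mapsto J(F(K))$ is lower semicontinuous. Its sublevel sets are compact because $J(F(K))\ge J(B_1)r_o(K)^4$. Together with homogeneity, this proves the claims on $\tau$ and $\mathcal E$.

Suppose that $x\in\eta\cap B_3$ and $r_o(C_x)>t$. Then some disc of radius $t$ with $x$ on its boundary is empty. For large $t$ it contains one of at most $C$ fixed discs of radius $t/2$. By (ii),
\begin{align}\label{circ}
\P\big(r_o(C_x)>t\text{ for some }x\in\eta\cap B_3\big)\le e^{-ct^4}\quad\text{for large }t.
\end{align}

Let $\mathcal A\subset\K$ be closed and $b<\inf_{K\in\mathcal A}J(F(K))$. Choose $L$ with $cL^4>b$. By (i), \eqref{open} and compactness, there are finitely many sets $D_i$ with $J(D_i)>b$ and the following property for large $s$. If $x\in\eta\cap B_3$, $C_x/s\in\mathcal A$ and $r_o(C_x)\le Ls$, then $\eta(sD_i)=0$ for some $i$. Hence (ii), \eqref{circ} and \eqref{holder} give
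\[\limsup_{s\to\infty}s^{-4}\log\P(Z/s\in\mathcal A)\le-\inf_{K\in\mathcal A}J(F(K)).\]
Next apply (iii) with $D=F(\lambda K)\cup B_\eps$, and let $\eps\downarrow0$ and then $\lambda\downarrow1$. This gives
\[\liminf_{s\to\infty}s^{-4}\log\P(Z\supset sK)\ge-J(F(K)),\qquad K\in\K.\]
The theorem follows by using the lower bound for slightly dilated extremal bodies, and the upper bound for $\{\Sigma\ge1\}$ and $\{\Sigma\ge1,\ \operatorname{dist}(\cdot,\mathcal E)\ge\eps\}$.
\end{proof}

For Theorem \ref{thm:poisson} we must show that large cells do not occur in clusters. By (S), two extremal cells can be as cheap as one only if they share their flower. The next lemma describes when that is possible.

\begin{lemma}\label{lem:geo}
Let $K,K'\in\K$ have interior points, and let $y\in\C$ satisfy
\begin{align}\label{compat}
\operatorname{int}K\cap\operatorname{int}(y+K')=\varnothing,\qquad y\notin F(K),\qquad0\notin y+F(K').
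\end{align}
If $\overline{F(K)}=y+\overline{F(K')}$, then $K$ is a triangle with a vertex at $0$.
\end{lemma}

\begin{proof}
Let $h(\theta):=h_K(e^{i\theta})$, so that $S:=\overline{F(K)}=\{re^{i\theta}:0\le r\le2h(\theta)\}$. If $y=0$, then $K=K'$, contrary to \eqref{compat}. So $y\ne0$.

Let $h$ be positive and differentiable at $\theta$, and suppose that $z:=2h(\theta)e^{i\theta}\ne y$. Let $p\in K$ be the support point in direction $\theta$. Then $z$ lies on the boundary of $B:=B_{|p|}(p)$. The set $S$ is also the union of the closed discs through $y$ with centres in $y+K'$. So $z$ lies on the boundary of an open disc $B'\subset y+F(K')$ with $y\in\partial B'$.

Both discs are contained in $S$, and $\partial S$ has a tangent at $z$. Hence one disc contains the other. A strict inclusion would give $0\in B'$ or $y\in B$, which \eqref{compat} excludes. Thus $B=B'$, and $p$ lies on the bisector $H$ of $0$ and $y$. It follows that $K$ and $\operatorname{conv}(\{0\}\cup(K\cap H))$ have the same support function almost everywhere, so they are equal.
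\end{proof}

\begin{lemma}\label{lem:pairs}
Assume {\rm(S)} and {\rm(C)}. There is $\delta>0$ such that, for large $s$ and all $q\in\Z^2$,
\[\E\sum_{x\in\eta\cap Q_0}\ \sum_{x'\in\eta\cap Q_q,\ x'\ne x}\mathbf 1\{\sigma(C_x)>s,\ \sigma(C_{x'})>s\}\le e^{-(\tau+\delta)s^4}.\]
\end{lemma}

\begin{proof}
By \eqref{holder} it suffices to bound the probability that such a pair exists. By \eqref{circ} we may assume that $C_x/s$ and $C_{x'}/s$ lie in the compact set $\mathcal C:=\{\Sigma\ge1,\ r_o\le L\}$, with $L$ large. As above, there are then finitely many sets $D_i$ with $J(D_i)>2\tau/3$ such that $\eta(sD_i)=\eta(q+sD_j)=0$ for some $i,j$. By (iv), this settles the case $|q|\ge Ys$ for a large fixed $Y$.

If $|q|<Ys$, then $(C_x/s,\,C_{x'}/s,\,(x'-x)/s)$ belongs to the compact set of triples $(K,K',y)\in\mathcal C^2\times\overline{B_{Y+1}}$ that satisfy \eqref{compat}. Each such triple has
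\[J\big(F(K)\cup(y+F(K'))\big)>\tau.\]
Otherwise $K$ and $K'$ would be extremal, and (S) and Lemma \ref{lem:geo} would contradict (C). By (i), \eqref{open} and compactness, $\eta(sD)=0$ for one of finitely many sets $D$ with $J(D)>\tau$. Now apply (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The intensities converge by assumption. By Kallenberg's criterion it remains to prove convergence of the void probability of each finite union $W$ of bounded rectangles.

Put $s_n:=v_n^{1/k}$. Theorem \ref{thm:shape} gives $\tau s_n^4\sim\log n$, so the bound in Lemma \ref{lem:pairs} is at most $n^{-1-c}$. The case $q=0$ shows that $\E X_q=(a+o(1))/(\pi n)$. The $O(\sqrt n)$ squares that meet the boundary of $\sqrt nW$ are therefore negligible. Let $X$ be the sum of the $X_q$ over the squares contained in $\sqrt nW$.

Call $q,q'$ neighbours if $|q-q'|\le\log^3n$. By \cite[Theorem 1]{AGG},
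\[|\P(X=0)-e^{-\E X}|\le b_1+b_2+b_3.\]
Here $b_1$ is the sum of $\E X_q\E X_{q'}$ over neighbours, and $b_2$ is the sum of $\E X_qX_{q'}$ over distinct neighbours. The term $b_3$ is the sum of $\E|\E[X_q-\E X_q\mid\mathcal F_q]|$, where $\mathcal F_q$ is generated by the variables of the non-neighbours of $q$. We have $b_1=O(n^{-1}\log^6n)$ and $b_2=O(n^{-c}\log^6n)$, and $b_3=o(1)$ by (M). Since $\E X\to a\lambda_2(W)/\pi$, the proof is complete.
\end{proof}

\section{Maximum cells in the Voronoi mosaic of Gaussian zeros}

In this section $\eta$ is the zero process of $f$. Call $u\in H^1(\C)\cap L^1(\C)$ \emph{admissible} for a bounded open set $D$ if $u\ge0$ on $\C$ and $\Delta u=2$ in $D$. Define
\begin{align}\label{Jgef}
\I(u):=\frac1{2\pi}\int|\nabla u|^2+\frac2\pi\int u,\qquad J(D):=\min\{\I(u):\ u\text{ admissible for }D\}.
\end{align}

\begin{theorem}\label{thm:gef}
The functional \eqref{Jgef} is a hole rate for the Gaussian zeros and satisfies {\rm(S)}. For every size functional, {\rm(M)} holds and the law of $\Sigma(Z)$ has no atoms. Hence Theorem \ref{thm:shape} applies to every size functional. Under {\rm(C)}, and in particular for the area, Theorem \ref{thm:poisson} applies to the thresholds $v_{a,n}$ given by $n\P(\Sigma(Z)>v_{a,n})=a$.
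\end{theorem}

\begin{theorem}\label{thm:notround}
Let $\Sigma$ be the area and $\vartheta:=1-1/(4e^2)=0.9661\ldots$. Then $\tau\le4e^2\vartheta^2/\pi^2$, and every extremal body satisfies $\pi\rho(K)^2\le\vartheta\lambda_2(K)$. For each $\vartheta'>\vartheta$ there is $c>0$ such that
\[\P\big(\pi\rho(Z)^2\ge\vartheta'\lambda_2(Z)\ \big|\ \lambda_2(Z)>v\big)\le e^{-cv^2}\quad\text{for large }v.\]
Let $C_n^*$ be a cell of maximal area among those with nucleus in $B_{\sqrt n}$. Then $\lambda_2(C_n^*)/\sqrt{\log n}\to\tau^{-1/2}$ in probability, and $\P(\pi\rho(C_n^*)^2\ge\vartheta'\lambda_2(C_n^*))\to0$.
\end{theorem}

The law of $Z$ is rotation invariant. So the theorem also shows that the rescaled large cell has no deterministic limit.

We begin with the variational problem. Admissible functions exist, for instance $\chi|z|^2/2$ with a cutoff $\chi$. By Nash's inequality, sublevel sets of $\I$ are bounded in $H^1$. The direct method and strict convexity give a unique minimizer $u$. Put
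\[U:=\frac{|z|^2}2-u,\qquad\mu:=\frac{\Delta U}{2\pi},\qquad\langle\mu,\varphi\rangle:=\frac1\pi\int\varphi+\frac1{2\pi}\int\nabla u\cdot\nabla\varphi.\]
This pairing vanishes on $H^1_0(D)$. Minimality of $u$ is equivalent to
\begin{align}\label{VI}
\langle\mu,u'-u\rangle\ge0\quad\text{for all admissible }u'.
\end{align}
Let $H\varphi$ denote the harmonic replacement of $\varphi$ in $D$. If $0\le\varphi\in C_c^\infty(\C)$, then $u+H\varphi$ is admissible, so $\langle\mu,\varphi\rangle=\langle\mu,H\varphi\rangle\ge0$. Thus $\mu$ is a positive measure of locally finite energy, and we take $U$ to be subharmonic.

Outside $\overline D$, the function $u$ solves the classical obstacle problem $\Delta u=2\cdot\mathbf 1\{u>0\}$; see \cite{Ca}. In particular $\mu$ is absolutely continuous there. If $u(z)>0$ and $\operatorname{dist}(z,D)>2$, then nondegeneracy gives $\sup_{B_1(z)}u\ge1/2$, and subharmonicity of $u$ gives $\int_{B_2(z)}u\ge\pi/2$. Since $u$ is integrable, it has compact support.

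Let $B_R$ contain $\overline D$ and the support of $u$. Put
\[\mu_R:=\mu|_{B_R},\quad\alpha:=R^2,\quad\gamma:=\frac\alpha2(\log\alpha-1),\quad m:=\int U\dd\mu_R,\quad V(z):=\int\log|z-w|\,\mu_R(\mathrm dw).\]
Then $\mu_R$ has mass $\alpha$. Its potential is $V=U+\gamma$ on $B_R$ and $V=\alpha\log|z|$ outside $B_R$. Hence $V\le|z|^2/2+\gamma$ everywhere. Integration by parts gives
\begin{align}\label{energy}
\I(u)=\frac{\alpha^2}4-m,\qquad\int V\dd\mu_R=m+\alpha\gamma.
\end{align}
These identities hold for every compactly supported admissible $u$ with $\mu\ge0$. With $N:=\lfloor\alpha s^2\rfloor$, Stirling's formula gives
\begin{align}\label{stirling}
\sum_{j<N}\log\frac{j!}{s^{2j}}=s^4\Big(\alpha\gamma-\frac{\alpha^2}4+o(1)\Big).
\end{align}

The next lemma is the source of the non-circular shapes. The potential in its proof is the one that Nishry and Wennman \cite{NW} associate with disk-like domains.

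\begin{lemma}\label{lem:ellipse}
Let $0\le\kappa\le1/(2e)$, and let $E_\kappa$ be the solid ellipse centred at $0$ with semi-axes $1/(2(1\pm\kappa))$. Then $J(F(E_\kappa))=e^2/4$. In particular, $J(B_r)=e^2r^4/4$.
\end{lemma}

\begin{proof}
The map $\psi(w):=w/(1+\kappa w^2)$ is univalent on $\overline{B_1}$. Its reciprocal $1/w+\kappa w$ maps the unit circle onto the ellipse with semi-axes $1\pm\kappa$. The reciprocal of the radial function of this ellipse is the support function of its polar body $2E_\kappa$. Hence $D:=\psi(B_1)$ equals $F(E_\kappa)\cup\{0\}$. A point has zero capacity, so $J(D)=J(F(E_\kappa))$. Note that $D\Subset B_{\sqrt e}$. Define
\[
U(z):=\begin{cases}-e\log|1+\kappa w^2|,&z=\psi(w)\in D,\\ e\log|z|,&z\in B_{\sqrt e}\setminus D,\\ |z|^2/2,&|z|\ge\sqrt e.\end{cases}
\]
This function is continuous, harmonic in $D$, and $C^1$ across $\{|z|=\sqrt e\}$.

We claim that $U\le|z|^2/2$. This is clear outside $D$, and at points of $D$ where $t:=|1+\kappa w^2|\ge1$. If $t<1$, then
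\[U(z)=-e\log t\le\frac{e(1-t)}{t^2}\le\frac{e\kappa|w|^2}{t^2}\le\frac{|z|^2}2.\]
Thus $u:=|z|^2/2-U$ is admissible for $D$, and $u(0)=0$.

On $B_{\sqrt e}$ we have $U=e(\log|z|+g)$, where $g=-\log|w|$ is the Green function of $D$ with pole $0$, extended by zero. Therefore $\mu=e\omega+\pi^{-1}\lambda_2|_{\C\setminus B_{\sqrt e}}$, where $\omega$ is the harmonic measure of $D$ at $0$. For admissible $u'$, the difference $u'-u$ is harmonic in $D$ and nonnegative outside $B_{\sqrt e}$. So $\langle\mu,u'-u\rangle\ge e\,u'(0)\ge0$, and $u$ is the minimizer. Finally $\int U\dd\omega=U(0)=0$, so $m=(\alpha^2-e^2)/4$. Now \eqref{energy} gives $\I(u)=e^2/4$.
\end{proof}

\begin{lemma}\label{lem:analytic}
The functional $J$ satisfies {\rm(i)} and {\rm(S)}.
\end{lemma}

\begin{proof}
\emph{Property (i).} Let $D_j\Subset D$ increase to $D$. A weak limit point of the minimizers for $D_j$ is admissible for $D$. Lower semicontinuity of $\I$ gives the first equality.

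For the second, fix a disc $B_L\supset\overline D\cup\overline{B_1}$, a cutoff $\chi\ge0$ with $\chi=1$ on $B_L$, and $0<r<1/2$. Let $g_\eps\in H_0^1(B_L)$ solve $-\Delta g_\eps=2\pi\mu|_{B_\eps}$. Since $\mu$ has locally finite energy, $g_\eps\to0$ in $H^1$ and uniformly outside $B_r$. So $u-g_\eps\ge-r^2$ outside $B_r$ for small $\eps$. In $B_L$ we have $\Delta(u-g_\eps)\le2$, with equality in $D\cup B_\eps$. The minimum principle on $B_{2r}$ gives $u-g_\eps\ge-3r^2$. Hence $u-g_\eps+3r^2\chi$ is admissible for $D\cup B_\eps$. Let $\eps\downarrow0$ and then $r\downarrow0$.

\emph{Property (S).} Let $K$ have interior points, and let $D$ be the interior of $\overline{F(K)}$. It differs from $F(K)$ by at most the origin. It is a simply connected domain, so $t_D$ is continuous, and $\lambda_2(\partial D)=0$. We claim that the singular part of $\mu$ has support exactly $\partial D$. We already know that it is concentrated on $\partial D$.

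Suppose that $\mu(O\cap\partial D)=0$ for some disc $O$ centred on $\partial D$. Choose $0\le\varphi\in C_c^\infty(O)$ that is positive at the centre. Then $H\varphi>0$ in $D$. So for each $\delta>0$ there is $\Lambda$ such that
\[u':=-2t_D+\Lambda H\varphi+\delta\chi\]
is nonnegative, and hence admissible. By \eqref{VI},
\[\langle\mu,u\rangle\le\Lambda\int\varphi\dd\mu+\delta\int\chi\dd\mu.\]
Multiplying $\varphi$ by a cutoff that equals one near $\partial D$ does not change $H\varphi$ in $D$, and it makes the first integral as small as we wish. Thus $\langle\mu,u\rangle\le0$. This is impossible, since $\langle\mu,u\rangle\ge\pi^{-1}\int u>0$. The claim follows.

In the situation of (S), the minimizer for $D_1\cup D_2$ is also the minimizer for $D_1$ and for $D_2$. By the claim, $\overline{D_1}$ and $\overline{D_2}$ have the same boundary. Both have connected complement, so they are equal.
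\end{proof}

The next proof adapts the sampling method that Nishry \cite{Ni} used for circular holes.

\begin{lemma}\label{lem:upper}
The Gaussian zeros satisfy {\rm(ii)} and {\rm(iv)}.
\end{lemma}

\begin{proof}
By (i) it suffices to treat closed holes $s\overline D$. Let $u$ be the minimizer for $D$, let $\delta>0$, and put $U_f(z):=s^{-2}\log|f(sz)|$. By \eqref{growth} we may assume that $U_f\le|z|^2/2+\delta$ on $B_{R+1}$.

Suppose that $f$ has no zero in $s\overline D$. Let $\phi_\eps$ be a radial mollifier supported in $B_\eps$. Let $0\le\chi\le1$ be a cutoff supported in $B_R$ with $\chi=1$ on $D$. For small $\eps$, the function $\chi\cdot(|z|^2/2+\delta+\eps^2-U_f*\phi_\eps)$ is admissible. Since $U_f*\phi_\eps\ge U_f$, we obtain from \eqref{VI} that
\begin{align}\label{holeineq}
\int U_f\dd\mu_R\le m+\alpha\delta.
\end{align}

For $\mathbf z\in B_R^N$ put
\[\Pi(\mathbf z):=\prod_{0\le j<N}\frac{s^{2j}}{j!}\prod_{i\ne j}|z_i-z_j|.\]
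Keeping only the first $N$ Taylor terms of $f$ and using the Vandermonde formula, we see that the covariance matrix of $(f(sz_j))_{j\le N}$ has determinant at least $\Pi(\mathbf z)$. Fix $0<\beta<2$. A complex Gaussian variable $X$ with arbitrary mean satisfies $\E|X|^{-\beta}\le C_\beta(\operatorname{Var}X)^{-\beta/2}$. By successive conditioning, the random variable
\[T(f):=\int\Pi(\mathbf z)^{\beta/2}\prod_{j\le N}|f(sz_j)|^{-\beta}\,(\mu_R/\alpha)^{N}(\mathrm d\mathbf z)\]
has $\E T(f)\le C_\beta^N$.

By \eqref{energy} and \eqref{stirling}, the mean of $\log\Pi$ under $(\mu_R/\alpha)^N$ is $s^4(m+\alpha^2/4+o(1))$. On the event \eqref{holeineq}, Jensen's inequality therefore gives
\[\log T(f)\ge\frac\beta2s^4\Big(\frac{\alpha^2}4-m-2\alpha\delta-o(1)\Big)=\frac\beta2s^4\big(J(D)-2\alpha\delta-o(1)\big).\]
Markov's inequality, followed by $\delta\downarrow0$ and $\beta\uparrow2$, proves (ii).

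For (iv), define $T_1,T_2$ from $D_1,D_2$ with a common $R$. By the same argument it suffices to show that
\begin{align}\label{joint}
\E\,T_1(f)T_2(f_y)\le C_\beta^{2N}e^{Cs^4/Y}\qquad\text{for }|y|\ge Ys,\quad Y\ge4R.
\end{align}
Condition on the values of $f$ at distinct points $\zeta_j=y+sz_j'$, where $\mathbf z'\in B_R^N$. The conditional covariance of $f$ is the reproducing kernel of the Fock functions that vanish at all $\zeta_j$. These include $gP$, where $g(z):=\prod_j(1-z/\zeta_j)$ and $P$ is any polynomial of degree less than $N$.

With $b:=2N/|y|\le2\alpha s/Y$, we have $|g(z)|\le e^{b|z|}$ on $\C$ and $|g(z)|\ge e^{-2b|z|}$ on $B_{Rs}$. Monomials are orthogonal for every radial weight. Hence $\|gP\|^2\le M\|P\|^2$, with
\[M:=\max_{1\le j\le N}\E\exp\big(2b\,|(\xi_1,\dots,\xi_j)|\big)\le e^{2b\sqrt N+b^2}\]
by Gaussian concentration. So the conditional covariance dominates $M^{-1}g(z)\overline{g(z')}\sum_{j<N}(z\bar z')^j/j!$. Its determinant at the points $sz_j$ is therefore at least $\Pi(\mathbf z)e^{-Cs^4/Y}$. Successive conditioning now gives \eqref{joint}.
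\end{proof}

For the lower bound we use the zeros of a Taylor polynomial as coordinates, as in \cite{ZZ,GN}.

\begin{lemma}\label{lem:lower}
The Gaussian zeros satisfy {\rm(iii)}.
\end{lemma}

\begin{proof}
Choose an open set $D_1$ with $\overline{F(K)}\cup\{0\}\subset D_1\Subset D$. If $f$ has exactly one zero $x$ in $sD_1$, and $|x|<1$, then $C_x\supset sK$ for large $s$. We bound the probability of this event from below.

Let $u$ be a mollification of the minimizer for $D$. Then $\I(u)\le J(D)$, and the associated measure $\mu$ has a bounded density that vanishes near $\overline{D_1}$. Take $R$ large and $0<\delta<1$. Let $A_s$ be the set of $\mathbf z\in(\operatorname{supp}\mu_R)^N$ such that
\begin{gather*}
s^{-2}\sum_j\log|z-z_j|\le V(z)+\delta\ \ \text{on }\C,\qquad s^{-2}\sum_j\log|z-z_j|\ge V(z)-\delta\ \ \text{on }\overline{D_1},\\
s^{-4}\sum_{i\ne j}\log|z_i-z_j|\ge m+\alpha\gamma-\delta.
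\end{gather*}
Independent points with law $\mu_R/\alpha$ belong to $A_s$ with probability tending to one. This follows from the law of large numbers, and for the first condition from Hartogs' lemma and the continuity of $V$. Hence $A_s$ has Lebesgue measure at least $e^{-CN}$.

Put $c_*:=s^{-N}e^{-s^2(\gamma+2\delta)}$ and consider the polynomials
\[P(z)=c_0(z-z_0)\prod_{j=1}^N(z-sz_j),\qquad\mathbf z\in A_s,\quad|z_0|<\tfrac12,\quad\tfrac12c_*<|c_0|<c_*.\]
They satisfy $|P(sz)|\le(s|z|+1)e^{s^2(V(z)-\gamma-\delta)}$, so $\|P\|\le1$ for large $s$. The Gaussian density of $(\xi_0,\dots,\xi_{N+1})$ is thus at least $e^{-CN}$ at the corresponding coefficient vectors. The map from $c_0$ and the roots to these vectors is at most $(N+1)!$-to-one. Its real Jacobian is $|c_0|^{2(N+1)}\prod_{j\le N+1}j!$ times the squared modulus of the Vandermonde determinant of the roots. By \eqref{stirling} and \eqref{energy}, the Taylor polynomial of $f$ of degree $N+1$ has the above form with probability at least
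\[\exp\Big(s^4\Big[-2\alpha(\gamma+2\delta)+(m+\alpha\gamma-\delta)+\alpha\gamma-\frac{\alpha^2}4-o(1)\Big]\Big)=e^{-s^4(\I(u)+(4\alpha+1)\delta+o(1))}.\]

On $sD_1\setminus B_1$ we have $|P|\ge\frac14e^{-s^2(\max u+3)}$. Independently, with probability at least $1/2$, we have $|\xi_j|\le j$ for all $j>N+1$. Let $D_1\subset B_L$. If $R$ was chosen large enough, the rest of the Taylor series is then bounded on $sD_1$ by
\[\sum_{j>N+1}j\,(eL^2/\alpha)^{j/2}\le e^{-N}<\tfrac14e^{-s^2(\max u+3)}.\]
So $f$ has no zero in $sD_1\setminus B_1$, and by Rouch\'e's theorem it has exactly one in $B_1$. Let $\delta\downarrow0$.
\end{proof}

The last ingredient is a form of the almost independence of $f$ at distant places; compare \cite{NSV}.

\begin{lemma}\label{lem:mix}
Condition {\rm(M)} holds, and
\begin{align}\label{anti}
\sup_{t>0}\P\big(t<\sigma(Z)\le(1+n^{-11})t\big)=O(n^{-4}).
\end{align}
\end{lemma}

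\begin{proof}
\emph{Stability of cells.} Let $\ell:=(\log n)^{1/3}$. Let $\mathcal G$ be the event that
\begin{itemize}
\item $|f(0)|\ge n^{-20}$ and $\sup_{B_{40\ell}}|f|\le n$;
\item the zeros in $B_{10\ell}$ have mutual distances at least $n^{-20}$;
\item $r_o(C_x)\le\ell$ for all $x\in\eta\cap B_3$.
\end{itemize}
By \eqref{growth}, \eqref{circ} and the bounded pair correlation, $\P(\mathcal G^c)=O(n^{-30})$.

On $\mathcal G$, Jensen's formula shows that $f$ has $O(\log n)$ zeros in $B_{20\ell}$. Divide $f$ by their Blaschke product and apply Harnack's inequality. This gives $|f|\ge e^{-C\log^2n}$ at all points of $B_{6\ell}$ with distance at least $n^{-60}$ from the zeros. Let $\tilde f$ be entire with
\begin{align}\label{close}
\sup_{B_{6\ell}}|\tilde f-f|\le e^{-\log^3n}.
\end{align}
By Rouch\'e's theorem, the zeros of $\tilde f$ in $B_{5\ell}$ arise by moving each zero of $f$ by at most $n^{-60}$. The cell $C_x$ is defined by the inequalities $2\langle p,y-x\rangle\le|y-x|^2$ for $y\in\eta$. For $|p|\le2\ell$ both sides change by $O(\ell n^{-60})$, while $|y-x|^2\ge n^{-40}$. Hence, for $x\in\eta\cap B_3$, the corresponding cell $\tilde C_x$ of $\tilde f$ satisfies
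\begin{align}\label{sandwich}
(1-n^{-19})C_x\subset\tilde C_x\subset(1+n^{-19})C_x.
\end{align}

\emph{Proof of \eqref{anti}.} Let $\delta:=n^{-10}$, let $g$ be a copy of $f$, and put $\tilde f(z):=g((1+\delta)z)$. The laws of $\xi_j$ and $(1+\delta)^j\xi_j$ have total variation distance $O(j\delta)$. So we can couple $f$ and $g$ such that, with probability $1-O(n^{-9})$, the first $\lceil\log^4n\rceil$ Taylor coefficients of $f$ and $\tilde f$ agree. Bounding the remaining terms as in Lemma \ref{lem:lower}, we see that \eqref{close} holds with probability $1-O(n^{-9})$.

On this event and on $\mathcal G$, each zero of $f$ in $B_1$ whose cell has $\sigma>t$ yields a zero of $g$ in $B_{1+2\delta}$ whose cell has $\sigma>(1+\delta/2)t$. By \eqref{holder},
\[G(t)\le(1+2\delta)^2G((1+\delta/2)t)+O(n^{-4})\]
uniformly in $t$. This implies \eqref{anti}.

\emph{Proof of (M).} Write $f(z)=\pi^{-1/2}\int e^{z\bar w-|w|^2/2}\,W(\mathrm dw)$ with complex white noise $W$. Define $f^q$ by restricting the integral to $B_{\log^2n}(q)$, and define $\tilde X_q$ like $X_q$ with $f^q$ in place of $f$. Then $\tilde X_0$ is independent of the family $(\tilde X_q)_{|q|>\log^3n}$.

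On $B_{7\ell}$ the variance of $f-f^0$ is at most $e^{-\frac12\log^4n}$. By the mean value inequality and Markov's inequality, $f^0$ satisfies \eqref{close} with probability $1-O(n^{-30})$. By \eqref{sandwich}, outside the exceptional events, $X_0\ne\tilde X_0$ requires one of two things. Either a zero lies within $n^{-60}$ of $\partial Q_0$, or a zero $x\in B_3$ has $|\sigma(C_x)/s_n-1|\le n^{-18}$. So \eqref{anti} gives $\P(X_0\ne\tilde X_0)=O(n^{-4})$. By translation covariance the same bound holds for each $q$. A union bound over $|q|\le n$ shows that the covariance in (M) is $O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gef}]
Monotonicity and translation invariance of $J$ are clear. Homogeneity follows from the substitution $u\mapsto\lambda^2u(\cdot/\lambda)$, and $J(B_1)>0$ by Lemma \ref{lem:ellipse}. Lemmas \ref{lem:analytic}--\ref{lem:mix} give (i)--(iv), (S) and (M). Since $Z$ contains a neighbourhood of $0$, we have $\Sigma(Z)>0$ almost surely. So \eqref{anti} excludes atoms.
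\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notround}]
For $\kappa=1/(2e)$ the ellipse $E_\kappa$ has area $\pi/(4\vartheta)$. Lemma \ref{lem:ellipse} and homogeneity give $\tau\le4e^2\vartheta^2/\pi^2$. On the other hand, $F(K)\cup\{0\}$ contains a disc of radius $2\rho(K)$ for every $K\in\K$. By (i) and Lemma \ref{lem:ellipse},
\begin{align}\label{discs}
J(F(K))\ge4e^2\rho(K)^4.
\end{align}
An extremal body has area one, so it satisfies $\pi\rho(K)^2\le\vartheta$. The conditional bound now follows from Theorem \ref{thm:shape}.

By Theorem \ref{thm:poisson}, $\P(\lambda_2(C_n^*)>v_{a,n})\to1-e^{-a}$ for each $a>0$. By Theorem \ref{thm:shape}, $v_{a,n}\sim\sqrt{\tau^{-1}\log n}$. Moreover, the expected number of nuclei $x\in B_{\sqrt n}$ with $\lambda_2(C_x)>v_{a,n}$ and $\operatorname{dist}(v_{a,n}^{-1/2}C_x,\mathcal E)\ge\eps$ tends to zero. Letting $a\to\infty$ proves both statements about $C_n^*$.
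\end{proof}

\begin{example}
By \eqref{discs}, no disc is extremal for any translation invariant size functional with $\Sigma(E_{1/(2e)})>\Sigma(E_0)$. So cells of large perimeter are not round either. For the inradius, \eqref{discs} gives $\tau=4e^2$.
\end{example}

\section{Maximum cells in the Ginibre--Voronoi mosaic}

Now let $\eta$ be the Ginibre process, and define
\begin{align}\label{Jgin}
J(D):=\frac2\pi\int t_D=\sup_{u\in C_c^\infty(D)}J_u,\qquad J_u:=\frac2\pi\Big(2\int u-\int|\nabla u|^2\Big).
\end{align}
Let $M_n:=\max\{\Sigma(C_x):x\in\eta\cap B_{\sqrt n}\}$ and $v_n:=\inf\{v>0:n\P(\Sigma(Z)>v)\le1\}$.

\begin{theorem}\label{thm:gin}
The functional \eqref{Jgin} is a hole rate for the Ginibre process, and {\rm(S)} and {\rm(M)} hold. For every size functional satisfying {\rm(C)}, we have $v_n\sim(\tau^{-1}\log n)^{k/4}$ and
\[\lim_{n\to\infty}\P\Big(\frac{4\log n}k\Big(\frac{M_n}{v_n}-1\Big)\le t\Big)=\exp(-e^{-t}),\qquad t\in\mathbb R.\]
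\end{theorem}

\begin{example}
(a) By Example \ref{ex:C}, the theorem applies to the area. Thus $2(M_n/v_n-1)\log n$ has a standard Gumbel limit, where $M_n$ is the maximal cell area.

(b) Cells of large perimeter are not round. Since $J(B_r)=r^4/4$, a disc $K\in\K$ of perimeter $4$ has $J(F(K))\ge64/\pi^4>0.65$. The segment $[-1,1]$ also has perimeter $4$. Its flower consists of two disjoint unit discs and has rate $1/2$.
\end{example}

The Gumbel law needs the tail of $\Sigma(Z)$ on a much finer scale than Theorem \ref{thm:shape} provides. We obtain it by dilating the configuration near the cell. Changes of variables of this kind are a standard tool for fluctuations of log-gases \cite{Jo,LS}.

\begin{lemma}\label{lem:ratio}
For every size functional and $t\in\mathbb R$, we have $G(s(1+ts^{-4}))/G(s)\to e^{-4\tau t}$ as $s\to\infty$.
\end{lemma}

We first deduce the theorem. The verification of the hole rate does not use the lemma.

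\begin{proof}[Proof of Theorem \ref{thm:gin}]
The first equality in (i) is clear from \eqref{Jgin}. For the second, multiply the uniformly bounded functions $t_{D\cup B_\eps}$ by logarithmic cutoffs that vanish near $\overline{B_\eps}$ and tend to one in $H^1_{\rm loc}$. The products lie in $H^1_0(D)$ and change $J_u$ by $o(1)$.

Applying (G1) to $\varphi=-4u$ gives $\P(\eta(D)=0)\le e^{-J(D)}$ for every $D$. This yields (ii). It also yields (iv), because $J$ is additive on disjoint sets. For (iii), choose a smooth set $D'$ with $F(K)\subset D'\subset D$. By (G2), $\P(Z\supset sK)\ge\P(\eta(sD')=0)$, and (G3) applies. If $J(D_1\cup D_2)=J(D_1)$, then $t_{D_1}=t_{D_1\cup D_2}>0$ almost everywhere on $D_2$. Hence $D_2\subset\overline{D_1}$, which proves (S).

For (M), define $\tilde X_q$ like $X_q$ with the additional requirement $r_o(C_x)\le\ell:=(\log n)^{1/3}$. Then $\tilde X_q$ depends only on $\eta\cap B_{3\ell}(q)$, and $\P(X_q\ne\tilde X_q)=O(n^{-4})$ by \eqref{circ}. Let $Y_1,Y_2$ be indicators that depend on $\eta$ in disjoint bounded sets $A_1,A_2$. The variables $\eta(A_i)\pm Y_i$ are increasing. As in \cite{PDL}, applying (G5) with both signs gives
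\[|\operatorname{Cov}(Y_1,Y_2)|\le-\operatorname{Cov}(\eta(A_1),\eta(A_2))=\frac1{\pi^2}\int_{A_1}\int_{A_2}e^{-|z-w|^2}.\]
This proves (M).

The asymptotics of $v_n$ follow from Theorem \ref{thm:shape}. By monotonicity, the convergence in Lemma \ref{lem:ratio} is locally uniform in $t$. It implies first that $n\P(\Sigma(Z)>v_n)\to1$, and then that
\[n\,\P\Big(\Sigma(Z)>v_n\Big(1+\frac{kt}{4\log n}\Big)\Big)\to e^{-t}.\]
Theorem \ref{thm:poisson} gives the Gumbel limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
Call a quantity negligible if it is $O(e^{-2\tau s^4})$. Choose $L$ such that all extremal bodies lie in $B_L$ and $\P(r_o(Z)>Ls/2)$ is negligible. Let $0\le\chi\le1$ be smooth and radial, equal to one on $B_{3L}$ and supported in $B_{4L}$. Put $\eps:=ts^{-4}$ and $\Theta(z):=z(1+\eps\chi(z/s))$. For large $s$ this is a diffeomorphism, and it is the identity outside $B_{4Ls}$.

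\emph{The change of variables.} Let $N(\eta)$ be the number of $x\in\eta\cap B_1$ with $\sigma(C_x)>s$ and $r_o(C_x)\le Ls$. Define $N'$ in the same way with $B_{1+\eps}$ and $(1+\eps)s$. The cells counted are determined in the region where $\Theta$ is a dilation, so $N'(\Theta\eta)=N(\eta)$. Up to negligible terms, $\E N=G(s)$ and $\E N'=(1+\eps)^2G((1+\eps)s)$. For every $\Theta$-invariant event $\mathcal G$, (G4) gives
\begin{align}\label{cov}
\E[N'\mathbf 1_{\mathcal G}]=\E[Ne^{W}\mathbf 1_{\mathcal G}],
\end{align}
where, with sums over the points of $\eta$,
\[W:=\sum_{x\ne y}\log\frac{|\Theta x-\Theta y|}{|x-y|}-\sum_x(|\Theta x|^2-|x|^2)+\sum_x\log\det D\Theta(x).\]

\emph{The distant points.} Fix a smooth radial $0\le\chi_0\le1$ that equals one on $B_1$ and is supported in $B_2$. For $\Lambda\ge16L$ put $\chi_1:=\chi_0(\cdot/\Lambda)$. Inserting the weight $\chi_1(x/s)\chi_1(y/s)$ into the double sum leaves the remainder $\sum_{x\in B_{4Ls}}(\Psi(\Theta x)-\Psi(x))$, where
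\[\Psi(z):=-2\operatorname{Re}\sum_{j\ge1}\frac{S_jz^j}j,\qquad S_j:=\sum_{y\in\eta}(1-\chi_1(y/s))\,y^{-j}.\]
The sums $S_j$, taken over centred discs, converge in $L^2$: the part with $|y|>r$ has mean zero and variance $O(r^{1-2j})$. Smooth radial truncations have the same limit. So (G1) applies to real multiples of $\operatorname{Re}S_j$ and $\operatorname{Im}S_j$ by Fatou's lemma. The relevant Dirichlet integrals are at most $Cj(\Lambda s)^{-2j}$, and therefore
\[\P\big(|S_j|>Ajs^2(\Lambda s)^{-j}\big)\le4e^{-cA^2js^4}.\]
Also, (G1) gives $\P(\eta(B_{rs})>As^2)\le e^{-(A-C_r)s^4}$ for fixed $r$. Let $\mathcal G$ be the $\Theta$-invariant event that
\[|S_j|\le Ajs^2(\Lambda s)^{-j}\text{ for all }j,\qquad\eta(B_{4Ls})\le As^2,\qquad\eta(B_{2\Lambda s})\le A's^2.\]
We can choose $A$ independently of $\Lambda$, and then $A'$, such that $\E[(N+N')\mathbf 1_{\mathcal G^c}]$ is negligible.

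On $\mathcal G$ we have $|\nabla\Psi|\le4As/\Lambda$ in $B_{4Ls}$. So the remainder has modulus at most $16LA^2|t|/\Lambda$. Put $\eta_s:=s^{-2}\sum_{x\in\eta}\delta_{x/s}$. Taylor expansion in $\eps$ gives, uniformly on $\mathcal G$,
\begin{align}\label{taylor}
|W-t\,\mathcal W(\eta_s)|\le16LA^2|t|/\Lambda+o(1),
\end{align}
where
\[\mathcal W(\mu):=\iint_{z\ne w}\chi_1(z)\chi_1(w)\,\kappa(z,w)\,\mu(\mathrm dz)\mu(\mathrm dw)-2\int\chi|z|^2\dd\mu,\qquad\kappa(z,w):=\operatorname{Re}\frac{z\chi(z)-w\chi(w)}{z-w}.\]
The kernel $\kappa$ is bounded, and it is continuous off the diagonal. Hence $W$ is bounded on $\mathcal G$, and $\mathcal W$ is vaguely continuous at every measure without atoms.

\emph{The value of $\mathcal W$.} For $K\in\mathcal E$ let $\nu:=\Delta t_{F(K)}/\pi$ and $\mu_K:=\lambda_2/\pi+\nu$. Then $\mu_K$ is a positive measure without atoms. The signed measure $\nu$ has total mass zero and is supported in $\overline{B_{2L}}$.

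The average of $\kappa(z,w)$ over the argument of $w$ is $\chi(\max(|z|,|w|))$. This shows that $\mathcal W(\lambda_2/\pi)=0$. It also shows that $\int\chi_1(w)\kappa(z,w)\dd w$ is constant for $z\in B_{3L}$, so the mixed terms vanish. The term quadratic in $\nu$ vanishes because $\kappa=1$ on $B_{3L}\times B_{3L}$. Thus
\[\mathcal W(\mu_K)=-2\int|z|^2\dd\nu=-\frac8\pi\int t_{F(K)}=-4\tau.\]

\emph{Concentration.} Let $u\in C_c^\infty(F(K))$ and $0\ne\varphi\in C_c^\infty(\C)$. Put $m_u(\varphi):=\pi^{-1}\int(\varphi-\nabla u\cdot\nabla\varphi)$. Apply (G1) to $s^2(-4u+\theta\varphi)(\cdot/s)$ and optimize over $\theta\in\mathbb R$. This gives
\[\P\Big(\eta(s\operatorname{supp}u)=0,\ \Big|\int\varphi\dd\eta_s-m_u(\varphi)\Big|>\delta\Big)\le2\exp\Big(-s^4\Big(J_u+\frac{2\pi\delta^2}{\int|\nabla\varphi|^2}\Big)\Big).\]
As $u\to t_{F(K)}$ in $H^1$, we have $J_u\to\tau$ and $m_u(\varphi)\to\int\varphi\dd\mu_K$. Every vague neighbourhood of $\mu_K$ contains one defined by finitely many such $\varphi$. So for each $\delta>0$ there are $D_K\Subset F(K)$ and $c>0$ such that, for large $s$,
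\[\P\big(\eta(sD_K)=0,\ |\mathcal W(\eta_s)+4\tau|>\delta\big)\le e^{-(\tau+c)s^4}.\]
Cover $\mathcal E$ by finitely many of the neighbourhoods that \eqref{open} provides for the sets $D_K$. By Theorem \ref{thm:shape}, cells with $C_x/s$ outside these neighbourhoods contribute $o(G(s))$ to $\E N$. With \eqref{holder} we obtain
\[\E\big[N\,\mathbf 1\{|\mathcal W(\eta_s)+4\tau|>\delta\}\big]=o(G(s))\qquad\text{for every }\delta>0.\]
By \eqref{cov} and \eqref{taylor}, every limit point of $\log(G((1+\eps)s)/G(s))$ lies within $16LA^2|t|/\Lambda$ of $-4\tau t$. Let $\Lambda\to\infty$.
\end{proof}

\end{document}
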